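# WEAK SOLUTIONS FOR FORWARD–BACKWARD SDES: AN ELEMENTARY APPROACH

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Ma, Zhang and Zheng on scalar, nondegenerate, Markovian forward–backward SDEs with bounded, uniformly continuous coefficients: a weak solution exists, and it is unique in law if the associated quasilinear PDE has a comparison principle. Existence rests on two independent copies of a diffusion and an integration by parts. Uniqueness rests on one supermartingale, stopped on leaving a ball, and needs no regularity condition on the competing solution. We also give a short proof of the same authors' general existence criterion.

**1. Introduction.** A forward–backward stochastic differential equation (FBSDE) with merely continuous coefficients need not be solvable on a given Brownian filtration. Weak solutions, for which the probability space is part of the unknown, were introduced by Antonelli and Ma [1] and studied further by Buckdahn, Engelbert and Răşcanu [3]. Delarue and Guatteri [5] proved weak well-posedness for a Markovian class by the decoupling method of [10]. Ma, Zhang and Zheng [12] then formulated the forward–backward martingale problem (FBMP). They showed that the scalar Markovian problem is solvable when the coefficients are bounded and uniformly continuous. Their main theorem, [12, Theorem 5.6], adds that comparison for the associated PDE gives uniqueness among solutions whose backward component has a prescribed modulus of continuity in probability.

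The existence proof in [12] combines classical solvability of quasilinear PDEs, Hölder estimates for nondivergence equations, Nash's theorem and the Meyer–Zheng topology. The uniqueness proof shows that the boundaries of a "nodal set" are viscosity semisolutions. It uses regular conditional distributions, a mollified generator, a Girsanov density and the prescribed modulus. Ma and Zhang [11] later removed the restriction on the solution by means of semi-strong solutions, and Wang and Zhang [17] carried the method over to FBSDEs in weak formulation, again relying on regularity theory for the PDE. (Our description of [11] is based on its abstract and on the account in [17].)

Our purpose is to prove the theorem without these tools. For existence, we insert a small delay into the PDE, so that only linear equations with smooth coefficients have to be solved. The difference of two independent copies of the forward process is a nondegenerate martingale. Its hitting time of zero bounds $u_x$, and its occupation near zero bounds the density of the forward process. An integration by parts bounds $u_{xx}$. No other estimate is needed, even for uniqueness in law of the decoupled forward equation.

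For uniqueness, we keep the idea of [12] that the boundaries of a set swept out by solutions are semisolutions. The change is to stop $(t,X_t,Y_t)$ when it leaves a small ball, rather than at a deterministic time, and to absorb the dependence on $Z$ in the Itô correction of an exponential. It then does not matter how fast $Y$ moves. The conclusion holds among all weak solutions; this strengthening is due to [11], and our contribution is the proof.

The individual devices have earlier sources. Gradient bounds by coupling follow Lindvall and Rogers [9], and correspond to Kruzhkov's doubling of the space variable. The integration by parts goes back to Bernstein, and retarded mollifiers appear in [4]. Lemma 4.3 is the scalar case of Krylov's estimate [8], proved here by a probabilistic form of the duality estimate of [13]; compare also [16, Exercise 7.3.3]. Exit-time arguments like ours are familiar from viability and stochastic target problems [2, 15], and exponential transforms from quadratic BSDEs [7].

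Section 2 fixes the definitions and states the two textbook facts that we quote. Section 3 treats the general criterion [12, Theorem 3.1]; it is not used afterward. The main theorem, Theorem 5.3, is proved in Sections 4 and 5.

**2. Preliminaries.** Fix $T>0$. For $(s,x)\in[0,T)\times\mathbb R$ we consider the scalar system

$$
\begin{cases}
X_t=x+\displaystyle\int_s^t\sigma(r,X_r,Y_r)\,dW_r,\\[2mm]
Y_t=g(X_T)+\displaystyle\int_t^T h(r,X_r,Y_r,Z_r)\,dr-\int_t^T Z_r\,dW_r,
\end{cases}\qquad t\in[s,T].
\tag{2.1}
$$

The assumptions are those of [12].

(H1) The functions $\sigma,h,g$ are bounded and Borel, and have a modulus of continuity in $(x,y,z)$ that does not depend on $t$.

(H2) $1/K\le\sigma^2\le K$ for some constant $K$.

(H3) The functions $\sigma,h$ have a modulus of continuity in $t$ that does not depend on $(x,y,z)$.

We enlarge $K$ so that $|g|,|h|\le K$, and write $C$ for constants depending only on $K$ and $T$.

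A. WEAK SOLUTIONS.

DEFINITION 2.1. A *weak solution from* $(s,x)$ consists of a filtered probability space satisfying the usual conditions, a Brownian motion $W$ for that filtration, continuous adapted processes $X,Y$, and a progressively measurable $Z$ with $\int_s^TZ_r^2\,dr<\infty$ a.s., such that (2.1) holds and $\int Z\,dW$ is a martingale.

For $s=0$ this is equivalent to the FBMP of [12]. A solution of the FBMP is a law for the canonical process $(X,Y)$ on $C([0,T];\mathbb R^2)$, together with a predictable $\mathbf z$, such that $X$ is a martingale from $x$ with $d\langle X\rangle=\sigma^2dt$, $Y_T=g(X_T)$, and $Y-Y_0+\int h(r,X,Y,\sigma\mathbf z)\,dr$ is a martingale equal to $\int\mathbf z\,dX$. One passes between the two notions through $W=\int\sigma^{-1}dX$ and $Z=\sigma\mathbf z$, noting that $\mathbf z=d\langle X,Y\rangle/d\langle X\rangle$. Integrands that agree $dt\times dP$-a.e. are identified.

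By (H1), for each $\varepsilon>0$ there is $L_\varepsilon$ with $|g(x)-g(x')|\le\varepsilon+L_\varepsilon|x-x'|$. Put

$$
\omega(\delta)=K\delta+\inf_{\varepsilon>0}\big(\varepsilon+L_\varepsilon\sqrt{K\delta}\,\big).
$$

This function is continuous and $\omega(0)=0$. Every weak solution satisfies $Y_t=E[g(X_T)+\int_t^Th\,dr\mid\mathcal F_t]$, and therefore

$$
|Y_t|\le C,\qquad |Y_t-g(X_t)|\le\omega(T-t).
\tag{2.2}
$$

In particular $\int Z\,dW$ is bounded, so $E\int_s^TZ_r^2\,dr\le C$.

B. THE PDE. For $\varphi\in C^{1,2}$ let

$$
\mathcal L\varphi(t,x,y)=\varphi_t(t,x)+\tfrac12\sigma^2(t,x,y)\varphi_{xx}(t,x)+h\big(t,x,y,\sigma(t,x,y)\varphi_x(t,x)\big).
$$

The equation associated with (2.1) is

$$
\mathcal Lu(t,x,u(t,x))=0,\qquad u(T,\cdot)=g.
\tag{2.3}
$$

A lower semicontinuous $v$ with $v(T,\cdot)\ge g$ is a *viscosity supersolution* if $\mathcal L\varphi(t,x,v(t,x))\le0$ whenever $v-\varphi$ has a local minimum, equal to zero, at a point $(t,x)$ with $t<T$. Subsolutions are defined symmetrically. We say that *comparison holds* if every bounded subsolution lies below every bounded supersolution.

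C. TWO CLASSICAL FACTS. Besides basic stochastic calculus and compactness theorems, we use only the following. Here $C_b^\infty$ denotes the smooth functions that are bounded together with each of their derivatives.

(F1) *Kolmogorov's equation* [8, Sections 2.8–2.9]. Let $a,f\in C_b^\infty([s,T]\times\mathbb R)$ with $1/K\le a\le K$, and let $\gamma\in C_b^\infty(\mathbb R)$. Then

$$
v_t+\tfrac12av_{xx}+f=0,\qquad v(T,\cdot)=\gamma
\tag{2.4}
$$

has a unique $C_b^\infty$ solution. It is $v(t,x)=E[\gamma(X_T)+\int_t^Tf(r,X_r)\,dr]$, where $dX_r=\sqrt{a(r,X_r)}\,dW_r$ and $X_t=x$.

(F2) *Skorokhod's existence theorem* [16, Theorem 6.1.7]. If $\beta(t,x)$ is bounded, Borel and continuous in $x$, then $dX_t=\beta(t,X_t)\,dW_t$ has a weak solution from every initial point.

**3. A general existence criterion.** In this section only, the dimensions are arbitrary and the system is

$$
dX_t=b\,dt+\sigma\,dW_t,\quad dY_t=-h\,dt+Z_t\,dW_t,\quad X_0=x,\quad Y_T=g(X).
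\tag{3.1}
$$

The coefficients $b,\sigma,h$ are evaluated at $(t,X_{\cdot\wedge t},Y_t,Z_t)$, and solutions are understood as in Definition 2.1. Let $\|\cdot\|$ be the norm of $L^2=L^2[0,T]$, and put $A_\delta z(t)=\delta^{-1}\int_{(t-\delta)^+}^tz(r)\,dr$.

THEOREM 3.1. *Let $b,\sigma,h,g$ be bounded, Borel and, for each $t$, continuous in the remaining variables. Suppose that they are uniform limits of bounded coefficients for which (3.1) has solutions $(W^n,X^n,Y^n,Z^n)$, and that*

$$
\lim_{\delta\to0}\sup_nE\|Z^n-A_\delta Z^n\|^2=0.
$$

*Then (3.1) has a weak solution.*

PROOF. *Step 1.* As in Section 2, the $Y^n$ are uniformly bounded and $\sup_nE\|Z^n\|^2<\infty$. Given $\varepsilon>0$, Chebyshev's inequality provides $R$ and $\delta_j$ such that each $Z^n$ belongs, with probability at least $1-\varepsilon$, to

$$
\{z:\ \|z\|\le R,\ \|z-A_{\delta_j}z\|\le1/j\text{ for all }j\ge1\}.
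$$

This set is compact because each $A_\delta$ is a compact operator. Thus $(Z^n)$ is tight in the norm topology of $L^2$.

The pairs $(X^n,Y^n)$ are then tight in the uniform topology. Indeed, their drifts are bounded, and the components of their martingale parts are Brownian motions run with clocks that are tight in $C[0,T]$. By Skorokhod's representation we may assume that, along a subsequence, $(W^n,X^n,Y^n,Z^n)\to(W,X,Y,Z)$ a.s. in these topologies. Independence survives weak limits, so $W$ is a Brownian motion for the augmented filtration of $(W,X,Y,\int Z\,dt)$, and $Z$ has a progressively measurable version.

*Step 2.* By bounded convergence, the coefficients evaluated along the $n$th solution converge a.s. in $L^2$ to $b,\sigma,h$ evaluated along the limit. The terminal values converge too.

For the stochastic integrals we recall Skorokhod's argument [14]. Suppose $\phi^n\to\phi$ a.s. in $L^2$. Integration by parts shows that $\int_0^tA_\delta\phi\,dW$ is a continuous function of the paths $(\phi,W)$. The remainders are controlled by

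$$
P\Big(\Big|\int_0^t\psi\,dW\Big|>\eta\Big)\le\frac{\varepsilon}{\eta^2}+P(\|\psi\|^2>\varepsilon),
\qquad
\lim_{\delta\to0}\lim_n\|\phi^n-A_\delta\phi^n\|=0\ \text{ a.s.}
$$

Hence $\int_0^t\phi^ndW^n\to\int_0^t\phi\,dW$ in probability. The same approximation shows that the $n$th system is preserved by the change of probability space. So (3.1) holds in the limit, and $\int Z\,dW$ is a martingale because it is bounded. □

**4. Existence in the Markovian case.** We return to (2.1) and assume (H1) and (H2). Let $Q=(0,T)\times\mathbb R$. We begin with linear estimates that involve no derivative of the data.

LEMMA 4.1. *In* (F1), *let $s=0$ and $|f|,|\gamma|\le K$. Then*

$$
|v|\le C,\qquad |v(t',x')-v(t,x)|\le C\,\frac{|x-x'|+\sqrt{t-t'}}{\sqrt{T-t}}\quad(0\le t'\le t<T).
\tag{4.1}
$$

*On each compact subset of $Q$, the $L^2$ norms of $v_t$ and $v_{xx}$ are bounded in terms of $K$, $T$ and that subset.*

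PROOF. The bound on $v$ is immediate from (F1). Let $X,X'$ be independent copies of the diffusion in (F1), started at time $t$ from $x$ and $x'$. Let $\tau$ be their first meeting time, with $\tau=\infty$ if they do not meet. The martingale $X-X'$ is a Brownian motion run with a clock of speed at least $2/K$. The reflection principle therefore gives

$$
P(\tau>r)\le C|x-x'|/\sqrt{r-t},\qquad t<r\le T.
$$

Apply Itô's formula to $v(r,X_r)-v(r,X'_r)$, which vanishes at $\tau$, on $[t,\tau\wedge T]$:

$$
|v(t,x)-v(t,x')|\le2KP(\tau>T)+2K\int_t^TP(\tau>r)\,dr\le\frac{C|x-x'|}{\sqrt{T-t}}.
$$

If instead $X$ starts from $(t',x')$, then $|v(t',x')-Ev(t,X_t)|\le K(t-t')$ and $E|X_t-x'|\le\sqrt{K(t-t')}$. This proves (4.1).

Now let $\zeta\in C_c^\infty(Q)$. Multiply (2.4) by $\zeta^2v_{xx}$ and integrate by parts, first in $x$ and then in $t$:

$$
\iint\zeta^2\big(\tfrac12av_{xx}^2+fv_{xx}\big)=-\iint\zeta^2v_tv_{xx}=\iint\big(2\zeta\zeta_xv_tv_x-\zeta\zeta_tv_x^2\big).
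$$

By (4.1), $v_x$ is bounded on the support of $\zeta$. By (2.4), $|v_t|\le K(1+|v_{xx}|)$. Hence $\|\zeta v_{xx}\|_2^2\le C_\zeta(1+\|\zeta v_{xx}\|_2)$, which bounds $\|\zeta v_{xx}\|_2$ and then $\|\zeta v_t\|_2$. □

PROPOSITION 4.2. *There is a bounded, uniformly continuous $u$ on $[0,T]\times\mathbb R$ that satisfies (4.1), has $u_t,u_{xx}\in L^2_{\rm loc}(Q)$, equals $g$ at $T$, and solves (2.3) a.e.*

PROOF. Write $a[v]=\sigma^2(t,x,v)$ and $f[v]=h(t,x,v,\sigma(t,x,v)v_x)$ for $t<T$, and $a[v]=1$, $f[v]=0$ for $t\ge T$. Choose a smooth probability density $\rho$ supported in $[1,2]\times[-1,1]$, and set

$$
J_n\phi(t,x)=\iint\phi(t+r/n,\,x+\xi/n)\,\rho(r,\xi)\,dr\,d\xi .
$$

For bounded Borel $\phi$, the function $J_n\phi$ is in $C_b^\infty$ and has the same upper and lower bounds. Its value at time $t$ involves $\phi$ only from time $t+1/n$ onward.

Let $g_n$ be mollifications of $g$, and consider

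$$
u^n_t+\tfrac12(J_na[u^n])\,u^n_{xx}+J_nf[u^n]=0,\qquad u^n(T,\cdot)=g_n.
\tag{4.2}
$$

If $u^n$ is known on $[s,T]$, then the coefficients are known on $[(s-1/n)^+,T]$, and (F1) extends $u^n$ to that interval. Starting from $s=T$, we solve (4.2) in finitely many steps. Lemma 4.1 applies to every $u^n$. Since $g_n$ admits the same constants $L_\varepsilon$ as $g$, (F1) also gives $|u^n(t,x)-g_n(x)|\le\omega(T-t)$.

These bounds make $(u^n)$ uniformly equicontinuous on $[0,T]\times\mathbb R$. Along a subsequence, $u^n\to u$ locally uniformly, while $u^n_t\to u_t$ and $u^n_{xx}\to u_{xx}$ weakly in $L^2_{\rm loc}(Q)$. For $w=u^n-u^m$ and $\zeta\in C_c^\infty(Q)$,

$$
\iint\zeta w_x^2=-\iint w\,(\zeta w_{xx}+\zeta_xw_x)\longrightarrow0\qquad(n,m\to\infty).
$$

So we may also assume that $u^n_x\to u_x$ a.e.

By (H1), $a[u^n]\to a[u]$ and $f[u^n]\to f[u]$ boundedly a.e., hence in $L^2_{\rm loc}$. Since $J_n$ is an approximate identity, $J_na[u^n]$ and $J_nf[u^n]$ have the same strong limits. The second term of (4.2) is thus the product of a strongly and a weakly convergent sequence. Passing to the limit in distributions gives $u_t+\frac12a[u]u_{xx}+f[u]=0$. □

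The next estimate allows us to apply Itô's formula to $u$.

LEMMA 4.3. *Let $X_t=x+\int_s^t\beta_r\,dW_r$, where $\beta$ is progressively measurable and $1/K\le\beta^2\le K$. Then, for every Borel function $\phi$,*

$$
E\int_s^T|\phi(t,X_t)|\,dt\le C\|\phi\|_{L^2(Q)}.
$$

PROOF. Let $X'$ be an independent copy of $X$ and put $D=X-X'$. Let $p_\varepsilon$ be the centered Gaussian density of variance $\varepsilon$. The smoothed density $m_\varepsilon(t,\xi)=Ep_\varepsilon(\xi-X_t)$ satisfies $\int m_\varepsilon^2\,d\xi=Ep_{2\varepsilon}(D_t)$. The function $\psi=|\cdot|*p_{2\varepsilon}$ is 1-Lipschitz and $\psi''=2p_{2\varepsilon}$. By Itô's formula,

$$
\frac2K\int_s^T\!\!\int m_\varepsilon^2\,d\xi\,dt\le E\int_s^Tp_{2\varepsilon}(D_t)\,d\langle D\rangle_t=E\psi(D_T)-\psi(0)\le E|D_T|\le\sqrt{2KT}.
$$

Letting $\varepsilon\to0$, weak compactness shows that the measure $P(X_t\in d\xi)\,dt$ has a density of $L^2$ norm at most $C$. □

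From now on we fix $u$ as in Proposition 4.2, and a Borel version of $u_x$ with $|u_x|\le C/\sqrt{T-t}$. We put $\beta(t,x)=\sigma(t,x,u(t,x))$.

THEOREM 4.4. *Assume* (H1) *and* (H2). *For every $(s,x)$, the equation*

$$
dX_t=\beta(t,X_t)\,dW_t,\qquad X_s=x,
\tag{4.3}
$$

*has a weak solution. Moreover:*

(i) *every weak solution of (4.3) gives a weak solution of (2.1) through*

$$
Y_t=u(t,X_t),\qquad Z_t=(\beta u_x)(t,X_t);
\tag{4.4}
$$

(ii) *the law of $X$ is uniquely determined by (4.3).*

PROOF. Existence is (F2).

(i) Fix $s<t_1<t_2<T$ and let $u^\varepsilon$ be space-time mollifications of $u$. Then $u^\varepsilon\to u$ pointwise in $Q$. By Proposition 4.2 and the local boundedness of $u_x$, both

$$
u^\varepsilon_t+\tfrac12\beta^2u^\varepsilon_{xx}+f[u]\qquad\text{and}\qquad|u^\varepsilon_x-u_x|^2
$$

tend to zero in $L^2([t_1,t_2]\times[-R,R])$ for each $R$. The paths of $X$ are bounded. By Lemma 4.3, the integrals of these two functions along $(t,X_t)$, $t_1\le t\le t_2$, therefore tend to zero in probability. Itô's formula for $u^\varepsilon(t,X_t)$ gives, in the limit,

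$$
Y_{t_2}-Y_{t_1}+\int_{t_1}^{t_2}h(r,X_r,Y_r,Z_r)\,dr=\int_{t_1}^{t_2}Z_r\,dW_r.
$$

The left side is bounded by $C$. The Itô isometry and monotone convergence give $E\int_s^TZ_r^2\,dr\le C$. The identity now extends by continuity to $t_1=s$ and $t_2=T$, where $Y_T=g(X_T)$.

(ii) Let $t\in(s,T]$ and let $\gamma$ be bounded and uniformly continuous. The data $(\beta,0,\gamma)$ satisfy (H1) and (H2), and $\beta$ does not depend on $y$. Apply Proposition 4.2 and part (i) to these data, with horizon $t$. We obtain a bounded, uniformly continuous $v$ such that every solution of (4.3) satisfies

$$
E[\gamma(X_t)\mid\mathcal F_r]=v(r,X_r),\qquad s\le r\le t.
$$

By induction on $j$, this determines $E[\gamma_1(X_{t_1})\cdots\gamma_j(X_{t_j})]$ for all bounded, uniformly continuous $\gamma_1,\dots,\gamma_j$. □

COROLLARY 4.5. *For $0<\alpha\le1$ and $s\le t<t+\delta<T$, the solution (4.4) satisfies*

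$$
E\big[|Y_{t+\delta}-Y_t|^2\mid\mathcal F_t\big]\le C\Big(\frac{\delta}{T-t-\delta}\Big)^{\alpha}.
\tag{4.5}
$$

PROOF. For $\alpha=1$, use (4.1) and $E[|X_{t+\delta}-X_t|^2\mid\mathcal F_t]\le K\delta$. The other exponents follow because $Y$ is bounded and $\min(1,r)\le r^\alpha$. □

**5. Uniqueness.** For a weak solution we write $\Theta_t=(t,X_t,Y_t)$. Open sets and balls are taken relative to $[0,T]\times\mathbb R^2$.

DEFINITION 5.1. A closed set $S\subset[0,T]\times\mathbb R^2$ is *viable* if, for each open set $U$ meeting $S$, there is a weak solution from some initial point such that $\Theta$ stays in $S$ a.s. and $P(\Theta_r\in U)>0$ for some $r$.

The graph of $u$ is viable by Theorem 4.4. So is the *support* of any weak solution, by which we mean the closure of $\bigcup_t\operatorname{supp}\operatorname{Law}(\Theta_t)$. Indeed, almost surely $\Theta$ lies in this set at all rational times, hence at all times. The union of two viable sets is viable.

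THEOREM 5.2. *Assume* (H1)–(H3), *and let $S$ be a viable set containing the graph of $u$. Then*

$$
\underline u(t,x)=\min\{y:(t,x,y)\in S\},\qquad\bar u(t,x)=\max\{y:(t,x,y)\in S\}
$$

*are, respectively, a bounded viscosity supersolution and a bounded viscosity subsolution of (2.3). In particular, $u$ is a viscosity solution.*

PROOF. By (2.2), no solution leaves the closed set $\{|y|\le C,\ |y-g(x)|\le\omega(T-t)\}$. By viability, this set contains $S$. Thus $\underline u$ and $\bar u$ are bounded and equal $g$ at $T$. Since $S$ is closed, $\underline u$ is lower and $\bar u$ upper semicontinuous.

Let $\underline u-\varphi$ have a local minimum, equal to zero, at $(t_0,x_0)$ with $t_0<T$. Subtracting $|t-t_0|^2+|x-x_0|^4$ from $\varphi$, we may assume that the minimum is strict. Put $\theta_0=(t_0,x_0,\underline u(t_0,x_0))\in S$, and suppose that $\mathcal L\varphi(\theta_0)>\varepsilon>0$. Choose an open ball $B$ centered at $\theta_0$, with $\bar B\subset\{t<T\}$, so small that

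$$
\mathcal L\varphi\ge\varepsilon\ \text{ on }B,\qquad y>\varphi(t,x)\ \text{ on }(S\cap\bar B)\setminus\{\theta_0\}.
$$

Since $h$ is bounded and uniformly continuous in $z$, there is $\lambda>0$ with

$$
|h(\theta,z)-h(\theta,z')|\le\varepsilon+\tfrac\lambda2|z-z'|^2\qquad\text{for all }\theta,z,z'.
$$

Define $\Psi(t,x,y)=1-e^{-\lambda(y-\varphi(t,x))}$. Then $\Psi(\theta_0)=0$, and $\Psi\ge m$ on the compact set $S\cap\partial B$ for some $m>0$.

By viability, there are a solution staying in $S$ and a time $r$ for which the event $G=\{\Theta_r\in B,\ \Psi(\Theta_r)<m\}$ has positive probability. With $V_t=Z_t-\sigma(\Theta_t)\varphi_x(t,X_t)$, Itô's formula gives

$$
\frac{d\Psi(\Theta_t)}{\lambda(1-\Psi(\Theta_t))}
=\Big[-\mathcal L\varphi(\Theta_t)+h(\Theta_t,Z_t-V_t)-h(\Theta_t,Z_t)-\tfrac\lambda2V_t^2\Big]dt+V_t\,dW_t .
$$

The bracket is nonpositive while $\Theta_t\in B$. Let $\tau=\inf\{t\ge r:\Theta_t\notin B\}$. Then $1_G\Psi(\Theta_{t\wedge\tau})$, $t\ge r$, is a bounded local supermartingale, hence a supermartingale. On $G$ we have $\tau<T$ and $\Theta_\tau\in S\cap\partial B$. Consequently

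$$
mP(G)\le E[1_G\Psi(\Theta_\tau)]\le E[1_G\Psi(\Theta_r)]<mP(G),
$$

a contradiction. Thus $\mathcal L\varphi(\theta_0)\le0$.

For $\bar u$, suppose that $\mathcal L\varphi(\theta_0)<-\varepsilon$ at a strict local maximum, and repeat the argument with $\Psi=1-e^{-\lambda(\varphi-y)}$. The last assertion follows by taking $S$ to be the graph of $u$. □

We can now prove the main theorem.

THEOREM 5.3. *Assume* (H1)–(H3), *and that comparison holds for (2.3). For each $x$, the system (2.1) has a weak solution from $(0,x)$, and the law of $(W,X,Y,Z)$ is unique. Equivalently, the FBMP has exactly one solution. This solution satisfies (4.4) and (4.5).*

PROOF. Existence is Theorem 4.4. Given any weak solution, let $S$ be the union of its support and the graph of $u$. Theorem 5.2 and comparison give $\bar u\le\underline u$, so $S$ is the graph of $u$. Hence $Y_t=u(t,X_t)$ for all $t$, a.s., and $X$ solves (4.3).

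Theorem 4.4(i) provides a second semimartingale decomposition of $Y$. Comparing martingale parts yields $Z_t=(\beta u_x)(t,X_t)$, $dt\times dP$-a.e. Also $W=\int\beta^{-1}(t,X_t)\,dX_t$. The law of $(W,X,Y,Z)$ is therefore determined by that of $X$, which is unique by Theorem 4.4(ii). Corollary 4.5 gives (4.5). □

REMARK 5.4. Theorem 5.6 of [12] asserts existence and uniqueness among the solutions satisfying

$$
P\big(|Y_{(t+\delta)\wedge T}-Y_t|\ge\eta\mid\mathcal F_t\big)\le k(t,\delta,\eta).
\tag{5.1}
$$

There $k$ is nondecreasing in $\delta$ and, for $t+\delta<T$, is at least $\eta^{-2}$ times the bound in an estimate of the form (4.5). Our solution satisfies (5.1) for $t+\delta<T$ by Chebyshev's inequality. For $t+\delta\ge T$ the condition is void, because the lower bound on $k$ blows up as $\delta\uparrow T-t$. So Theorem 5.3 contains that theorem.

REMARK 5.5. Assumption (H3) served only to spread the strict inequality for $\mathcal L\varphi$ from $\theta_0$ to a neighborhood. Without (H3), Theorem 5.2 holds with the same proof under the usual convention for discontinuous coefficients [6]: $\mathcal L\varphi$ is replaced by its lower semicontinuous envelope for supersolutions, and by its upper one for subsolutions. Together with Theorem 4.4 and (4.1), this gives the existence theorem [12, Theorem 4.5] under (H1) and (H2) alone.

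## REFERENCES

[1] ANTONELLI, F. and MA, J. (2003). Weak solutions of forward–backward SDE's. *Stochastic Anal. Appl.* **21** 493–514.

[2] BARDI, M. and JENSEN, R. (2002). A geometric characterization of viable sets for controlled degenerate diffusions. *Set-Valued Anal.* **10** 129–141.

[3] BUCKDAHN, R., ENGELBERT, H.-J. and RĂŞCANU, A. (2005). On weak solutions of backward stochastic differential equations. *Theory Probab. Appl.* **49** 16–50.

[4] CAFFARELLI, L., KOHN, R. and NIRENBERG, L. (1982). Partial regularity of suitable weak solutions of the Navier–Stokes equations. *Comm. Pure Appl. Math.* **35** 771–831.

[5] DELARUE, F. and GUATTERI, G. (2006). Weak existence and uniqueness for forward–backward SDEs. *Stochastic Process. Appl.* **116** 1712–1742.

[6] ISHII, H. (1987). Perron's method for Hamilton–Jacobi equations. *Duke Math. J.* **55** 369–384.

[7] KOBYLANSKI, M. (2000). Backward stochastic differential equations and partial differential equations with quadratic growth. *Ann. Probab.* **28** 558–602.

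[8] KRYLOV, N. V. (1980). *Controlled Diffusion Processes.* Springer, New York.

[9] LINDVALL, T. and ROGERS, L. C. G. (1986). Coupling of multidimensional diffusions by reflection. *Ann. Probab.* **14** 860–872.

[10] MA, J., PROTTER, P. and YONG, J. (1994). Solving forward–backward stochastic differential equations explicitly—a four step scheme. *Probab. Theory Related Fields* **98** 339–359.

[11] MA, J. and ZHANG, J. (2011). On weak solutions of forward–backward SDEs. *Probab. Theory Related Fields* **151** 475–507.

[12] MA, J., ZHANG, J. and ZHENG, Z. (2008). Weak solutions for forward–backward SDEs—a martingale problem approach. *Ann. Probab.* **36** 2092–2125. arXiv:0901.2790.

[13] PIERRE, M. and SCHMITT, D. (2000). Blowup in reaction-diffusion systems with dissipation of mass. *SIAM Rev.* **42** 93–106.

[14] SKOROKHOD, A. V. (1965). *Studies in the Theory of Random Processes.* Addison-Wesley, Reading, MA.

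[15] SONER, H. M. and TOUZI, N. (2002). Dynamic programming for stochastic target problems and geometric flows. *J. Eur. Math. Soc.* **4** 201–236.

[16] STROOCK, D. W. and VARADHAN, S. R. S. (1979). *Multidimensional Diffusion Processes.* Springer, Berlin.

[17] WANG, H. and ZHANG, J. (2017). Forward backward SDEs in weak formulation. arXiv:1712.08982.
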